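\documentclass[a4paper,12pt]{article}
\usepackage{enumerate,amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\parag}[1]{\paragraph{\textsc{#1.}}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Meromorphic quotients from finitely many slices.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{Abstract}
We give a short, finite dimensional proof of D.~Barlet's theorem that a
strongly quasi-proper equivalence relation, analytic or meromorphic, has a
universal strongly quasi-proper meromorphic quotient. The graph of the
relation itself provides local equations for the quotient. Neither the
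flattening theorem nor the direct image theorem with values in a Banach space
is used, and the former comes out as a corollary.

\parag{AMS Classification} 32 C 25, 32 H 04, 32 H 35.

\parag{Key words} Meromorphic quotients, finite type cycles, symmetric
products, strongly quasi-proper maps.

\tableofcontents

\section{Introduction.}

Quotients by meromorphic equivalence relations with non compact classes were
studied by H.~Grauert [G.86], B.~Siebert [S.93], [S.94], D.~Mathieu [M.00] and
D.~Barlet [B.08]. The main theorem of [B.13] describes the quotient of an
irreducible space $X$ by a strongly quasi-proper relation $R$ as follows.
Send a general point of $X$ to its class, seen as a cycle. Let $\Gamma$ be the
closure of the graph of this map, and $Q$ the image of $\Gamma$ in the space
of finite type cycles. Then $Q$ is a complex space, and it is the quotient.
The difficulty is that the space of finite type cycles is not a complex space.

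In [B.13] one first makes $\Gamma$ a complex space by the geometric
f-flattening theorem. One then passes to $Q$ by Mathieu's direct image theorem
for semi-proper maps with values in a Banach space. The proofs of these two
tools have since been shortened, in [B.15] and [B.M.23] respectively. In
[B.M.23], the most recent treatment known to us, the quotient still rests on
the direct image theorem.

Here we construct $Q$ first, and use neither tool. Cut the cycles of $Q$ near
a given one by finitely many transversal slices. Each cycle gives a finite
configuration of points of $X$, and for a general cycle these points are
pairwise equivalent. Now ``every pair of points lies in $R$'' is an analytic
condition on a configuration, even where the classes degenerate. We show that
the configurations we obtain fill up some irreducible components of this
analytic set. By Riemann's extension theorem and noetherianity, finitely many
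slices determine the cycle, so we have a chart of $Q$. Finally $\Gamma$ is the
incidence set in $X\times Q$, so it is analytic as well.

This proves Theorems 3.2.1 and 3.3.3 of [B.13] at the same time. Besides the
local theory of complex spaces, the proof uses only the facts on cycles which
are needed to state these theorems. In the last section we deduce the
f-flattening theorem.

Several ingredients are borrowed. The description of a cycle by its slices in
symmetric products is the basis of [B.75]. The use of transversals is
classical for open equivalence relations, in the work of H.~Holmann and
B.~Kaup (see [Ka.69]). That $\Gamma$ is the incidence set is observed for group
actions in [B.18], once $Q$ is known to be a complex space. We obtain it
beforehand, by a variant of the argument for semi-properness in [B.13]. What
we believe to be new is the construction of the charts in
section~\ref{charts}.

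\section{Cycles and slices.}

\subsection{Conventions.}

Complex spaces are reduced, Hausdorff and countable at infinity. Analytic
subsets are closed and modifications are proper. A subset of a space of pure
dimension $d$ is {\bf thin} if it lies in a countable union of locally closed
analytic subsets of dimension $<d$. Its complement is then dense. We use the
following classical facts (see [F.76] and [G.R.84]).

\begin{enumerate}[({A}1)]
\item Let $f:M\to X$ be holomorphic, with $X$ of pure dimension $d$. If $M$
has pure dimension $d+n$ and the fibers have dimension $\leq n$, the preimage
of a thin set is thin. If $\dim M<d+n$, the fibers have dimension $<n$ outside
a thin subset of $X$.
\item If $Z$ and $H$ are analytic subsets of a complex space, the closure of
an open and closed subset of $Z\setminus H$ is a union of irreducible
components of $Z$.
\item The normalization map is finite and surjective. On a normal space, a
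bounded holomorphic function defined off a nowhere dense analytic subset
extends holomorphically.
\item On a given compact set, the intersection of any family of analytic
subsets coincides with that of a finite subfamily.
\item A space is weakly normal if local continuous functions which are
holomorphic off a nowhere dense analytic subset are holomorphic. Its product
with a polydisc is again weakly normal, and a holomorphic homeomorphism onto
it is an isomorphism. The weak normalization $\hat A\to A$ is a holomorphic
homeomorphism, and every holomorphic map from a weakly normal space to $A$
lifts to $\hat A$.
\end{enumerate}

A holomorphic map $M\to S$ is {\bf quasi-proper} if, locally on $S$, a single
compact subset of $M$ meets all irreducible components of all fibers.

\subsection{Finite type cycles.}

Let $X$ be a complex space. We write $\Cy=\Cy_n^f(X)$ for the set of finite
sums of irreducible $n$-dimensional analytic subsets of $X$, and $|C|$ for the
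support of $C\in\Cy$. A cycle is reduced if all its multiplicities are $1$.

A {\bf scale} $E=(U,B,j)$ consists of bounded open polydiscs $U\subset\C^n$,
$B\subset\C^p$ and a closed embedding $j$ of an open subset of $X$ in a
neighbourhood of $\bar U\times\bar B$. Its center is $j^{-1}(U\times B)$. It
is adapted to $C$ if $|C|$ misses $j^{-1}(\bar U\times\partial B)$. The part
of $C$ in the center is then a branched covering of $U$, of some degree $k$
counted with multiplicities. Each point of $X$ is in the center of arbitrarily
small scales adapted to a given cycle.

Let $\Omega_k(E)$ be the set of cycles to which $E$ is adapted with degree
$k$. For $W\subset\subset X$ open, let $\Omega(W)$ be the set of cycles all of
whose irreducible components meet $W$. These sets generate the topology of
$\Cy$.

\begin{defn}
A {\bf slice} is a pair $\sigma=(E,t)$, where $E=(U,B,j)$ is a scale and
$t\in U$. We put $T_\sigma:=j^{-1}(\{t\}\times B)$. For $C\in\Omega_k(E)$ we
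denote by
$$C\cdot\sigma\in\Sym^k(T_\sigma)\subset\Sym^k(B)$$
the fiber over $t$ of the branched covering defined by $C$. Its support is
$|C|\cap T_\sigma$.
\end{defn}

The symmetric functions embed $\Sym^k(B)$ as a bounded subset of a numerical
space. A map $\psi:S\to\Cy$ on a complex space is called {\bf holomorphic}, or
an f-analytic family, if it is continuous and if for all $E$ and $k$ the map
\begin{equation}\label{hol}
\psi^{-1}(\Omega_k(E))\times U\to\Sym^k(B),\qquad
(s,t)\mapsto\psi(s)\cdot(E,t)
\end{equation}
is holomorphic. We need the following basic properties (see [B.75] or
[B.M.14, ch.~IV], and [B.08], [B.15, \S2.1] for the topology of $\Cy$).

\begin{enumerate}[({C}1)]
\item The space $\Cy$ is Hausdorff with a countable basis, and the empty cycle
is isolated. Addition is continuous, and so is $(C,t)\mapsto C\cdot(E,t)$ on
$\Omega_k(E)\times U$.
\item The condition $x\in|C|$ is closed in $X\times\Cy$. The cycles meeting a
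given open subset of $X$ form an open subset of $\Cy$. If $\psi:S\to\Cy$ is
holomorphic, the set $\{(s,x):x\in|\psi(s)|\}$ is analytic in $S\times X$.
\item Let $S$ be normal of pure dimension $d$. Let $G\subset S\times X$ be
analytic of pure dimension $d+n$ and quasi-proper over $S$, with fibers $G_s$
of pure dimension $n$. There is a unique holomorphic map $\psi:S\to\Cy$ with
$|\psi(s)|=G_s$ for all $s$ and $\psi(s)$ reduced outside a thin set. We call
it the {\bf fiber map} of $G$.
\end{enumerate}

\begin{lemma}\label{removal}
Let $S$ be weakly normal. A continuous map $S\to\Cy$ which is holomorphic off
a nowhere dense analytic subset is holomorphic.
\end{lemma}

\parag{Proof} Apply (A5) to the maps (\ref{hol}).\fin

\subsection{Strongly quasi-proper maps.}

Let $f:M\to S$ be a quasi-proper map between pure dimensional spaces, and
$n:=\dim M-\dim S$. It is {\bf geometrically f-flat} if its fibers are the
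supports of a holomorphic, generically reduced family $S\to\Cy_n^f(M)$. It is
{\bf strongly quasi-proper} if, locally on $S$, its strict transform by some
modification of the base is geometrically f-flat.

\begin{lemma}\label{normalize}
If the fibers of the quasi-proper map $f$ have pure dimension $n$, its strict
transform by the normalization $\nu$ of $S$ is geometrically f-flat.
\end{lemma}

\parag{Proof} The strict transform has pure dimension $\dim M$, so its fiber
over $s$ has dimension $\geq n$ at each point. This fiber lies in
$f^{-1}(\nu(s))$, so it is a union of irreducible components of
$f^{-1}(\nu(s))$. Hence (C3) applies.\fin

\section{The meromorphic quotient.}

\subsection{Statement of the theorem.}

Let $X$ be irreducible of dimension $d$. Let $R\subset X\times X$ be analytic,
seen over $X$ by the first projection. Let $Y\subset\Sigma$ be nowhere dense
analytic subsets of $X$, and put
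$$X':=X\setminus\Sigma,\qquad R':=R\cap(X'\times X).$$
We consider three conditions. The first two are:
\begin{enumerate}[(H1)]
\item $R\cap(X\setminus Y)^2$ is dense in $R$ and is the graph of an
equivalence relation on $X\setminus Y$.
\item $X'$ is normal, and $R'$ has pure dimension $d+n$ and is quasi-proper
over $X'$, with fibers of pure dimension $n$.
\end{enumerate}

\parag{Notation} Let $\varphi:X'\to\Cy$ be the fiber map of $R'$. Let $\Gamma$
be the closure of its graph in $X\times\Cy$, and $Q$ the image of $\Gamma$ in
$\Cy$. The third condition is:
\begin{enumerate}
\item[(H3)] $\Gamma\cap(K\times\Cy)$ is compact for every compact
$K\subset X$.
\end{enumerate}
It holds as soon as each point of $X$ has a neighbourhood $K$ such that
$\varphi(K\cap X')$ is relatively compact in $\Cy$.

\begin{defn}[{[B.13]}]
The set $R$ is a {\bf strongly quasi-proper meromorphic equivalence relation}
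if it satisfies {\rm (H1)} and has finitely many irreducible components, all
quasi-proper over $X$, those which surject on $X$ being strongly quasi-proper
and of dimension $d+n$. The relation is {\bf analytic} if $Y=\emptyset$.
\end{defn}

For such a relation one takes for $\Sigma$ the union of $Y$, the non normal
locus of $X$, the images of the components which do not surject, and the locus
of fibers of dimension $>n$. This set is thin. It is analytic because a
quasi-proper map between complex spaces has analytic image [K.64]. This last
fact serves only to define $\Sigma$.

\begin{lemma}\label{hyp}
A strongly quasi-proper meromorphic equivalence relation satisfies
{\rm (H1), (H2)} and {\rm (H3)}.
\end{lemma}

\parag{Proof} Only (H3) needs a proof. Let $R_1,\dots,R_m$ be the components
which surject on $X$, and $\varphi_i$ their fiber maps on $X'$. The continuous
maps $\varphi$ and $\sum\varphi_i$ have the same supports. Both are reduced
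outside a thin set, by (A1) applied to the $R_i\cap R_l$, $i\neq l$. So they
are equal.

A given point of $X$ has an open neighbourhood $S$ with modifications
$\tau_i:S_i\to S$ flattening the $R_i$. By Lemma~\ref{normalize} we may take
$S_i$ normal. The strict transform of $R_i$ in $S_i\times X$ then has a fiber
map $\psi_i:S_i\to\Cy$. It agrees with $\varphi_i\circ\tau_i$ on a dense
subset of $\tau_i^{-1}(X')$, hence on all of it. For $K\subset S$ compact,
$\varphi(K\cap X')$ therefore lies in the compact set
$\sum_i\psi_i(\tau_i^{-1}(K))$.\fin

\begin{thm}\label{main}
Assume {\rm (H1), (H2)} and {\rm (H3)}.
\begin{enumerate}[i)]
\item The topological space $Q$ has a unique weakly normal complex structure
for which the inclusion $Q\to\Cy$ is holomorphic. Every holomorphic map from a
weakly normal space to $\Cy$ with values in $Q$ is holomorphic as a map to
$Q$.
\item The set $\Gamma$ is analytic in $X\times Q$. If $\tilde X$ is its weak
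normalization, the projection $\tau:\tilde X\to X$ is a modification with
center in $\Sigma$.
\item The projection $q:\tilde X\to Q$ is surjective and strongly
quasi-proper. For $x,y\in X'\simeq\tau^{-1}(X')$ we have $(x,y)\in R$ if and
only if $q(x)=q(y)$.
\end{enumerate}
In particular a strongly quasi-proper equivalence relation, analytic or
meromorphic, has a universal strongly quasi-proper meromorphic quotient,
namely $q\circ\tau^{-1}:X\dashrightarrow Q$.
\end{thm}

\subsection{The incidence set.}

Call a point $x$ {\bf general} if $x\in X'$ and $\varphi(x)$ is reduced with
no irreducible component in $\Sigma$. Then $\varphi(x)$ is the closure of the
class of $x$, with multiplicity one. So equivalent general points have the
same image by $\varphi$.

\begin{lemma}\label{general}
The points which are not general form a thin subset of $X$. The pairs
$(x,y)\in R'$ with $x$ and $y$ general are dense in $R'$.
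\end{lemma}

\parag{Proof} By (H1) the analytic set $R'\cap(X'\times Y)$ is nowhere dense
in $R'$. On its complement the second projection has fibers of dimension
$\leq n$. Indeed, by symmetry and transitivity, the fiber through $(x,y)$ lies
in $|\varphi(x)|\times\{y\}$. By (A1), the preimage in $R'$ of a thin subset
of $X$ under either projection is therefore thin.

In particular $R'\cap(X'\times\Sigma)$ has dimension $<d+n$. So
$|\varphi(x)|\cap\Sigma$ has dimension $<n$ for $x$ outside a thin set, which
gives the first assertion. For the second, take the two preimages of the set
of points which are not general.\fin

\begin{lemma}\label{incidence}
The set $Q$ is the closure of $\varphi(X')$ in $\Cy$, and
$$\Gamma=\{(y,C)\in X\times Q\ :\ y\in|C|\}.$$
\end{lemma}

\parag{Proof} We have $x\in|\varphi(x)|$ on $X'$, so $y\in|C|$ for all
$(y,C)\in\Gamma$ by (C2).

The continuous map $(x,y)\mapsto(y,\varphi(x))$ on $R'$ sends pairs of general
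points into the graph of $\varphi$. By Lemma~\ref{general} it sends $R'$ into
$\Gamma$. Now let $C=\lim\varphi(x_m)$ and $y\in|C|$. By (C2) we can write
$y=\lim y_m$ with $y_m\in|\varphi(x_m)|$. Then
$(y_m,\varphi(x_m))\in\Gamma$, so $(y,C)\in\Gamma$. Such a limit $C$ is never
empty, by (C1), so it belongs to $Q$.\fin

\begin{cor}\label{basic}
\begin{enumerate}[a)]
\item If $C\in Q$ and $x\in|C|\cap X'$, then $C=\varphi(x)$. Hence, for
$x,y\in X'$, we have $(x,y)\in R$ if and only if $\varphi(x)=\varphi(y)$.
\item The space $Q$ is locally compact.
\item It has a countable dense subset $Q_0$ consisting of reduced cycles with
no irreducible component in $\Sigma$.
\end{enumerate}
\end{cor}

\parag{Proof} Over $X'$ the set $\Gamma$ is the graph of $\varphi$, which
gives a). For $W\subset\subset X$ open, the cycles of $Q$ which meet $W$ form
an open subset of $Q$. By Lemma~\ref{incidence} it lies in the image of the
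compact set $\Gamma\cap(\bar W\times\Cy)$. These open sets cover $Q$, which
gives b). For c), take the image of a countable dense set of general
points.\fin

\subsection{Construction of the charts.}\label{charts}

Fix $C_0\in Q$. Choose scales $E_1,\dots,E_r$ adapted to $C_0$, of degrees
$k_i\geq1$, such that the union $W$ of their centers meets every irreducible
component of $C_0$. Then
$$\mathcal V:=Q\cap\Omega(W)\cap\Omega_{k_1}(E_1)\cap\dots\cap
\Omega_{k_r}(E_r)$$
is an open neighbourhood of $C_0$ in $Q$. Call a slice $\sigma=(E_i,t)$
{\bf good} if, for every $C\in Q_0\cap\mathcal V$, the fiber $C\cdot\sigma$
consists of $k_\sigma:=k_i$ distinct points of $X'$.

Each such $C$ excludes only a thin set of values of $t$, namely its branch
locus and the projection of $|C|\cap\Sigma$. As $Q_0$ is countable, the good
values of $t$ are dense. It follows that
\begin{equation}\label{separate}
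\text{the maps $C\mapsto C\cdot\sigma$, for $\sigma$ good, separate the points
of $\mathcal V$.}
\end{equation}
Indeed two cycles with the same good slices agree on $W$ by continuity in $t$,
and $W$ meets all their irreducible components.

For a non empty finite set $I$ of good slices, define
$$P_I:=\prod_{\sigma\in I}\Sym^{k_\sigma}(T_\sigma),\qquad
F_I:\mathcal V\to P_I,\quad F_I(C):=(C\cdot\sigma)_{\sigma\in I}.$$
The space $P_I$ is finite dimensional and $F_I$ is continuous. For
$z=(z_\sigma)\in P_I$, let $|z|\subset X$ be the union of the supports of the
$z_\sigma$. Put
\begin{align*}
Z_I&:=\{z\in P_I\ :\ |z|\times|z|\subset R\},\\
H_I&:=\{z\in P_I\ :\ |z|\text{ meets }\Sigma,\text{ or some }z_\sigma
\text{ has a multiple point}\}.
\end{align*}
These sets are analytic, as images of analytic sets by the finite map
$\prod T_\sigma^{k_\sigma}\to P_I$. This map is a local isomorphism over the
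complement of $H_I$.

The next proposition takes the place of the direct image theorem.

\begin{prop}\label{image}
Let $V\subset\mathcal V$ and $D\subset P_I$ be open sets such that $F_I$
induces a proper map $V\to D$. Then $A:=F_I(V)$ is analytic in $D$, and
$A':=A\setminus H_I$ is dense in $A$. Over $A'$ the map $V\to A$ is bijective,
and its inverse $\theta:A'\to\Cy$ is holomorphic.
\end{prop}

\parag{Proof} On $Z':=(Z_I\cap D)\setminus H_I$ define
$\theta(z):=\varphi(x)\in Q$, where $x$ is any point of $|z|$. By
Corollary~\ref{basic}~a) this does not depend on $x$. The map
$\theta:Z'\to\Cy$ is holomorphic, since locally $x$ can be chosen as a
holomorphic function of $z$. We claim that
$$A'=\theta^{-1}(V).$$

Let $z=F_I(C)\in A'$ with $C\in V$. Every $x\in|z|$ lies in $|C|\cap X'$, so
$\varphi(x)=C$. Hence $z\in Z'$ and $\theta(z)=C$.

Conversely, let $z\in Z'$ with $C:=\theta(z)\in V$. Then $|z|\subset|C|$, so
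$z_\sigma$ consists of $k_\sigma$ distinct points of $|C|\cap T_\sigma$. This
set is the support of $C\cdot\sigma$, which has degree $k_\sigma$. Hence
$z_\sigma=C\cdot\sigma$ for all $\sigma\in I$, that is $z=F_I(C)$. The claim
is proved, and $\theta$ is the required inverse.

By the claim $A'$ is open in $Z'$. It is also closed in $Z'$, because $A$ is
closed in $D$. By (A2) its closure in $D$ is analytic. This closure is $A$,
since $A'$ contains $F_I(Q_0\cap V)$.\fin

\begin{prop}\label{injective}
One can choose $I$, $V$ and $D$ as in Proposition~\ref{image}, with
$C_0\in V$ and $F_I$ injective on $V$.
\end{prop}

\parag{Proof} Let $L$ be a compact neighbourhood of $C_0$ in $\mathcal V$. By
(\ref{separate}) and the compactness of the boundary $\partial L$, there is a
non empty finite $I$ with $F_I(C_0)\notin F_I(\partial L)$. Put
$$D:=P_I\setminus F_I(\partial L),\qquad V:=L\cap F_I^{-1}(D).$$
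Then $V$ is open, it contains $C_0$, and $V\to D$ is proper. So
Proposition~\ref{image} applies.

Let $\nu:N\to A$ be the normalization. For any good slice $\sigma$, in $I$ or
not, the map $a\mapsto\theta(\nu(a))\cdot\sigma$ is holomorphic and bounded on
$\nu^{-1}(A')$. By (A3) it extends to a holomorphic map $g_\sigma$ from $N$ to
a numerical space. For every $C\in V$ there is a point $a\in N$ with
\begin{equation}\label{lift}
\nu(a)=F_I(C)\quad\text{and}\quad g_\sigma(a)=C\cdot\sigma
\quad\text{for all good }\sigma.
\end{equation}
Indeed this is true for $C\in Q_0\cap V$, and it passes to limits because
$\nu$ is proper.

Choose an open neighbourhood $D_1\subset\subset D$ of $F_I(C_0)$, and let
$K:=\nu^{-1}(A\cap\bar D_1)$. Apply (A4) to the compact set $K\times K$ and to
the analytic subsets $\{g_\sigma(a)=g_\sigma(b)\}$ of $N\times N$. We get a
finite set $J\supset I$ of good slices with the following property: if the
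$g_\sigma$, $\sigma\in J$, agree at two points of $K$, then all the $g_\sigma$
do. By (\ref{lift}) and (\ref{separate}), $F_J$ is injective on
$V_1:=V\cap F_I^{-1}(D_1)$. It maps $V_1$ properly to the preimage of $D_1$ in
$P_J$, because $F_I:V_1\to D_1$ is proper.\fin

\subsection{End of the proof.}

\parag{Proof of i)} By the two propositions, each point of $Q$ has an open
neighbourhood $V$ with a homeomorphism $F_I:V\to A$ onto a complex space. Give
$V$ the complex structure of $\hat A$. The inclusion $V\to\Cy$ is continuous,
and it is holomorphic over $A'$. By Lemma~\ref{removal} it is holomorphic.

Let $S$ be weakly normal and let $\psi:S\to\Cy$ be holomorphic with values in
$V$. By (\ref{hol}) the map $F_I\circ\psi:S\to A$ is holomorphic, so it lifts
to $\hat A$. Thus $\psi:S\to V$ is holomorphic. Taking for $S$ the
intersection of two charts, we see that the charts are compatible. So $Q$ is a
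weakly normal complex space with the stated universal property. For any other
structure as in i), the identity map to ours is a holomorphic homeomorphism,
hence an isomorphism.

\parag{Proof of ii)} By i), Lemma~\ref{incidence} and (C2), the set $\Gamma$
is analytic in $X\times Q$. The map $\tau$ is proper by (H3). As $X'$ is
normal, i) and (A5) show that $x\mapsto(x,\varphi(x))$ is a holomorphic map
$X'\to\tilde X$. It is inverse to $\tau$ over $X'$ and its image is dense. So
$\tau$ is a modification with center in $\Sigma$.

\parag{Proof of iii)} The map $q$ is surjective by definition of $Q$, so $Q$
is irreducible like $\tilde X$. The description of $R$ on $X'$ is
Corollary~\ref{basic}~a). By Lemma~\ref{incidence}, $\tau$ induces a
holomorphic homeomorphism $q^{-1}(C)\to|C|$ for each $C\in Q$. Such a map
matches the irreducible components. So the fibers of $q$ have pure dimension
$n$, and $\dim Q=d-n$. The open sets $Q\cap\Omega(W)$ cover $Q$. Over such a
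set, every irreducible component of every fiber meets the compact set
$\tau^{-1}(\bar W)$. Thus $q$ is quasi-proper, and it is strongly quasi-proper
by Lemma~\ref{normalize}.

\parag{Proof of the last assertion} By Lemma~\ref{hyp}, ii) and iii) apply.
They say that $q\circ\tau^{-1}$ is a strongly quasi-proper meromorphic
quotient. In [B.13, Definition 3.1.2] the quotient is called universal when
$\tilde X$ is the canonical f-flattening of $R_1\cup\dots\cup R_m\to X$ and
$Q$ is the universal reparametrization of its family of fibers. The first
condition means that $\tilde X$ is $\Gamma$, with a weakly normal structure
for which the projections to $X$ and $\Cy$ are holomorphic. We have built such
a structure, and it is unique by i) and (A5). The second condition is i).\fin

\parag{Remark} The proof in [B.13] ends by noting that $q$ is even
geometrically f-flat. This also follows here, if one uses that the direct
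image of cycles by a proper map is continuous for the topologies generated by
the $\Omega_k(E)$ (see [B.M.14, ch.~IV]). Let $\nu:Q^\nu\to Q$ be the
normalization, and $\chi:Q^\nu\to\Cy_n^f(\tilde X)$ the fiber map of the
strict transform of $q$. Apply (A1) to $q$. For $x$ outside a thin set, we
find that $\varphi(x)$ is a normal point of $Q$, and that
$\tau_*\chi(\varphi(x))$ and $\varphi(x)$ are reduced cycles with the same
support. By density $\tau_*\chi(s)=\nu(s)$ for all $s$. As $\tau$ is injective
on the fibers of $q$, the cycle $\chi(s)$ depends only on $\nu(s)$ and has
support $q^{-1}(\nu(s))$. So $\chi$ descends to a continuous map on $Q$, which
is holomorphic by Lemma~\ref{removal}.

\section{Geometric f-flattening.}

\subsection{Flattening as a quotient.}

Condition (H3) is purely topological. For this reason Theorem~\ref{main} also
gives the flattening theorem of [M.00] (see [B.13, Theorem 2.2.7 ii)]).

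\begin{cor}
Let $f:X\to S$ be a surjective holomorphic map between irreducible complex
spaces, and $n:=\dim X-\dim S$. Let $\Delta\subset S$ be a nowhere dense
analytic subset. Assume that $S':=S\setminus\Delta$ is normal, and that over
$S'$ the map $f$ is quasi-proper with fibers of pure dimension $n$. Let
$\psi:S'\to\Cy$ be the fiber map, and assume that the closure $\Gamma_f$ of
its graph in $S\times\Cy$ is proper over $S$. Then $\psi$ extends
holomorphically to a modification of $S$ with center in $\Delta$.
\end{cor}

\parag{Proof} Let $Y:=f^{-1}(\Delta)$, and let $\Sigma$ be the union of $Y$
and the non normal locus of $X$. Let $R$ be the closure of
$(X\times_SX)\setminus(Y\times X)$. It is analytic by (A2) and satisfies (H1).
The fiber of $R'$ over $x$ is $|\psi(f(x))|$. So $R'\to X'$ is quasi-proper
with fibers of pure dimension $n$, and it is open by (C2). This gives (H2),
and $\varphi=\psi\circ f$ by (A1) and the uniqueness in (C3). We have
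$(f(x),C)\in\Gamma_f$ whenever $(x,C)\in\Gamma$, so (H3) holds. By
Theorem~\ref{main}, the closure $Q$ of $\psi(S')$ is a weakly normal complex
space, and the maps $\psi:S'\to Q$ and $Q\to\Cy$ are holomorphic.

By (C2) we have $|C|\subset f^{-1}(s)$ for all $(s,C)\in\Gamma_f$. So each
$C\in Q$ lies over a single point $h(C)\in S$, and $(h(C),C)\in\Gamma_f$. The
map $h:Q\to S$ is continuous by (C2). It is proper because $Q$ is closed in
$\Cy$ and $\Gamma_f$ is proper over $S$. On the subset $A'$ of a chart it is
given by $z\mapsto f(x)$ with $x\in|z|$, so it is holomorphic by weak
normality. Over $S'$ its inverse is $\psi$, which has dense image. Hence $h$
is the required modification.\fin

\parag{References}
\begin{itemize}

\item[{[B.75]}] Barlet, D. \textit{Espace analytique r\'eduit des cycles
analytiques complexes compacts d'un espace analytique complexe de dimension
finie}, Lecture Notes in Math. 482 (1975), p.~1--158.

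\item[{[B.08]}] Barlet, D. \textit{Reparam\'etrisation universelle de familles
f-analytiques de cycles et th\'eor\`eme de f-aplatissement g\'eom\'etrique},
Comment. Math. Helv. 83 (2008), p.~869--888.

\item[{[B.13]}] Barlet, D. \textit{Quasi-proper meromorphic equivalence
relations}, Math. Z. 273 (2013), p.~461--484. Numbers refer to
arXiv:1006.0309 (2010).

\item[{[B.15]}] Barlet, D. \textit{Strongly quasi-proper maps and the
f-flattening theorem}, arXiv:1504.01579 (2015).

\item[{[B.18]}] Barlet, D. \textit{Meromorphic quotients for some holomorphic
G-actions}, Bull. Soc. Math. France 146 (2018), p.~441--477.

\item[{[B.M.14]}] Barlet, D. and Magn\'usson, J. \textit{Cycles analytiques
complexes I}, Cours Sp\'ecialis\'es 22, Soc. Math. France (2014).

\item[{[B.M.23]}] Barlet, D. and Magn\'usson, J. \textit{Cycles of finite
type}, arXiv:2305.13005 (2023).

\item[{[F.76]}] Fischer, G. \textit{Complex analytic geometry}, Lecture Notes
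in Math. 538 (1976).

\item[{[G.86]}] Grauert, H. \textit{On meromorphic equivalence relations},
Aspects Math. E9 (1986), p.~115--147.

\item[{[G.R.84]}] Grauert, H. and Remmert, R. \textit{Coherent analytic
sheaves}, Springer (1984).

\item[{[Ka.69]}] Kaup, B. \textit{\"Uber offene analytische
\"Aquivalenzrelationen auf komplexen R\"aumen}, Math. Ann. 183 (1969),
p.~6--16.

\item[{[K.64]}] Kuhlmann, N. \textit{\"Uber holomorphe Abbildungen komplexer
R\"aume}, Arch. Math. 15 (1964), p.~81--90.

\item[{[M.00]}] Mathieu, D. \textit{Universal reparametrization of a family of
cycles: a new approach to meromorphic equivalence relations}, Ann. Inst.
Fourier 50 (2000), p.~1155--1189.

\item[{[S.93]}] Siebert, B. \textit{Fibre cycles of holomorphic maps I. Local
flattening}, Math. Ann. 296 (1993), p.~269--283.

\item[{[S.94]}] Siebert, B. \textit{Fibre cycles of holomorphic maps II. Fibre
cycle space and canonical flattening}, Math. Ann. 300 (1994), p.~243--271.

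\end{itemize}

\end{document}
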